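\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\WW{\mathcal{W}}
\newcommand\W{\mathrm{W}}
\newcommand\EE{\mathcal{E}}
\newcommand\MM{\mathcal{M}}
\newcommand\loc{\mathrm{loc}}
\newcommand\dt{\,dt}
\newcommand\ds{\,ds}
\newcommand\dx{\,dx}
\newcommand\dmu{\,d\mu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{De Giorgi's approach to nonhomogeneous\\ hyperbolic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

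\begin{abstract}
In this paper we give a short and self-contained proof of the theorem of
L.~Tentarelli and P.~Tilli (\cite{TT}) on De~Giorgi's \emph{minimization}
approach to hyperbolic equations with a source term. The key estimate is obtained
by comparing a minimizer with an explicit \emph{slowed down} copy of itself. The
hypotheses are unchanged, and the energy inequality is proved in a sharper form
and at every time.
\end{abstract}

\noindent{\small AMS Subject Classification: 35L70, 35L71, 35L90, 49J45.}
\smallskip

\noindent{\small Keywords: De Giorgi conjecture, forced wave equations, inner
variations, energy inequality.}


\section{Introduction}

In this paper we simplify the proof of the main result of \cite{TT}, which
concerns the variational approximation of the equation
\begin{equation}
 \label{eq-wave}
 w''(t)=-\nabla\WW\big(w(t)\big)+f(t),\qquad t>0,
\end{equation}
with the initial conditions
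\begin{equation}
 \label{eq-ic}
 w(0)=w_0,\qquad w'(0)=w_1.
\end{equation}
The unknown $w(t)$ and the source $f(t)$ belong to $L^2(\R^n)$, and $\WW$ is a
nonnegative potential energy. The model is the defocusing wave equation
$w''=\Delta w-|w|^{p-2}w+f$.

The method consists in minimizing, under the constraints \eqref{eq-ic}, the
functional
\begin{equation}
 \label{eq-F}
 F_\ep(w):=\int_0^\infty e^{-t/\ep}\left(\frac{\ep^2}{2}\|w''(t)\|_{L^2}^2
 +\WW\big(w(t)\big)-\big(f_\ep(t),w(t)\big)_{L^2}\right)dt,
\end{equation}
where $f_\ep$ approximates $f$, and then letting $\ep\downarrow0$. A minimizer
$w_\ep$ formally solves
\[
 \ep^2w_\ep''''-2\ep w_\ep'''+w_\ep''=-\nabla\WW(w_\ep)+f_\ep,
\]
so the problem is to find bounds on $w_\ep$ that are uniform in $\ep$.

For the model equation with $f\equiv0$, convergence was conjectured by
E.~De~Giorgi \cite{DG} and proved, up to subsequences, by E.~Serra and P.~Tilli
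\cite{ST1} (see \cite{S} for a version on bounded time intervals). General
potentials were treated in \cite{ST2}, and sources
$f\in L^2_\loc([0,\infty);L^2)$ in \cite{TT}. In the last two papers the bounds
come from the \emph{approximate energy}
\begin{equation}
 \label{eq-Eintro}
 \EE_\ep(\tau):=\frac12\|w_\ep'(\tau)\|_{L^2}^2
 +\int_0^\infty se^{-s}\,\WW\big(w_\ep(\tau+\ep s)\big)\ds.
\end{equation}

To control $\EE_\ep$, the proof in \cite{TT}, which takes several of its steps
from \cite{ST2}, starts with a stationarity identity for a general class of time
reparametrizations. Two approximation arguments extend the identity to test
functions outside this class, and yield an estimate for $\EE_\ep(0)$ and a formula
for $\EE_\ep'$. The source enters this formula through its values at all future
times. That ``acausal'' term is handled by weighted Poincar\'e inequalities with
almost sharp constants, a Gr\"onwall argument, and a calibrated cutoff of $f$ at
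small and large times.

We keep the quantity \eqref{eq-Eintro}, but we prove directly that
\begin{equation}
 \label{eq-keyintro}
 \EE_\ep(\tau)\leq\frac12\|w_1\|_{L^2}^2+\WW(w_0)
 +\int_0^\tau(f_\ep,w_\ep')_{L^2}\dt+C\ep^{1/4},\qquad\forall\tau\geq0.
\end{equation}
The simplification rests on three observations.

First, for a given $\tau$ one reparametrization is enough. We delay the minimizer
by $\delta g_\tau(t)$, where $g_\tau'(t)=e^{\min\{t,\tau\}/\ep}$ and $\delta>0$ is
small. This cannot lower $F_\ep$, and to first order in $\delta$ the resulting
inequality is already an energy inequality between the times $0$ and $\tau$. A
delay moves the trajectory to where the weight is smaller, so Fatou's lemma
justifies the limit $\delta\downarrow0$. No test function has to be approximated,
$\EE_\ep$ is never differentiated, and $\EE_\ep(0)$ needs no separate estimate.

Second, we truncate $f$ in \emph{size} as well as in time. The acausal part of the
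work of the source has a weight of mass $O(\ep)$, so a very crude bound on
$w_\ep'$ makes it negligible. This replaces the Poincar\'e inequalities and the
Gr\"onwall argument for $\EE_\ep$.

Third, one can let $\ep\downarrow0$ in \eqref{eq-keyintro} at each fixed time,
again by Fatou's lemma. The averaging over time intervals used in \cite{ST2,TT} is
then unnecessary, and the energy of the limit is bounded, at every time, by the
initial energy plus the work of the source.

\medskip
Several ingredients are not new. Inner variations in time, the correction that
restores the initial velocity, the approximate energy, Lemma~\ref{lem-W} and the
way the Euler--Lagrange equation is used are due to Serra and Tilli
\cite{ST1,ST2}. The idea of truncating the source is in \cite{TT}. Test functions
that cancel the exponential weight on a bounded interval also occur in problems of
first order in time, for instance in the energy estimates for the Navier--Stokes
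system in \cite{OSS}. We prove everything that we use from these papers.

Finally, we mention some later work. Dissipative terms are added in \cite{TT2}.
E.~Mainini and D.~Percivale \cite{MP} show that, for the model potential, one can
take $f_\ep=f$ if $\|f(t)\|_{L^2}^2$ is locally bounded and Laplace transformable;
their proof builds on the estimates of \cite{ST1,ST2,TT}. The recent application
to elastodynamics in \cite{KSV} relies on the monotonicity argument of \cite{ST1}.
We do not address these variants.

\bigskip
\noindent\textbf{Remark on Notation.} Function spaces are on $\R^n$ unless
otherwise stated, and primes are time derivatives. From now on $\|\cdot\|$ and
$(\cdot\,,\cdot)$ are the norm and the inner product of $L^2$, and
$\langle\cdot\,,\cdot\rangle$ is the pairing of $\W'$ with the space $\W$ defined
below. Constants denoted by $C$ depend only on $\WW$, $w_0$ and $w_1$. Constants
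denoted by $C_T$ may also depend on $T$ and $f$. Neither depends on $\ep$, which
always lies in $(0,1)$.


\section{Functional setting and main results}

We work under the hypotheses of \cite{ST2,TT}.

\begin{assumption}
 \label{ass-W}
 The functional $\WW:L^2\to[0,\infty]$ is weakly lower semicontinuous. The set
 $\W:=\{v\in L^2:\WW(v)<\infty\}$ is a Banach space, and the inclusions
 $C_0^\infty\hookrightarrow\W\hookrightarrow L^2$ are continuous and dense. On
 $\W$ the functional has a G\^ateaux derivative $\nabla\WW:\W\to\W'$ and, for some
 $\theta\in(0,1)$,
 \begin{equation}
  \label{eq-diffW}
  \|\nabla\WW(v)\|_{\W'}\leq C\big(1+\WW(v)^\theta\big),\qquad\forall v\in\W.
 \end{equation}
\end{assumption}

\begin{remark}
 \label{rem-dual}
 The inclusions imply that $\W$ is separable and that $L^2\hookrightarrow\W'$. By
 $L^2(0,T;\W')$ we mean the space of weakly$^*$ measurable functions with square
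 integrable norm. Since $\W$ is separable, this is the dual of $L^2(0,T;\W)$ (see
 \cite[Chapter~2]{FL}). It is the usual Bochner space when $\W$ is reflexive, as in
 all the examples of \cite{TT}. Without reflexivity this reading cannot be avoided,
 because part (c) below may fail in the Bochner sense (see
 Section~\ref{sec-examples}).
\end{remark}

We call \emph{admissible} the functions in $H^2_\loc([0,\infty);L^2)$ that satisfy
\eqref{eq-ic}.

\begin{theorem}
 \label{result}
 Let Assumption~\ref{ass-W} hold, and let $w_0,w_1\in\W$ and
 $f\in L^2_\loc([0,\infty);L^2)$. There are functions $f_\ep$, tending to $f$ in
 $L^2_\loc([0,\infty);L^2)$ as $\ep\downarrow0$, with the following properties.
 \begin{itemize}
  \item[(a)] \textbf{Minimizers}. For each $\ep\in(0,1)$, the functional $F_\ep$
  attains its minimum over the admissible functions. Let $w_\ep$ be any minimizer.

  \item[(b)] \textbf{Estimates}. For every $T>0$,
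  \begin{gather}
   \label{eq-b1}
   \sup_{t\in[0,T]}\big(\|w_\ep'(t)\|^2+\|w_\ep(t)\|^2\big)\leq C_T,\\
   \label{eq-b2}
   \int_0^T\WW\big(w_\ep(t)\big)\dt\leq C_T,\\
   \label{eq-b3}
   \int_0^T\|w_\ep''(t)\|_{\W'}^2\dt\leq C_T.
  \end{gather}

  \item[(c)] \textbf{Convergence}. Every sequence $\ep_i\downarrow0$ has a
  subsequence along which $w_\ep$ converges weakly in $H^1_\loc([0,\infty);L^2)$.
  The limit $w$ satisfies
  \begin{equation}
   \label{eq-reg}
   w'\in L^\infty_\loc([0,\infty);L^2),\qquad w''\in L^2_\loc([0,\infty);\W').
  \end{equation}
  Moreover $w'$ is continuous in $\W'$ and weakly continuous in $L^2$, and
  \eqref{eq-ic} holds.

  \item[(d)] \textbf{Energy inequality}. For every $t\geq0$, the energy
  $\EE(t):=\frac12\|w'(t)\|^2+\WW(w(t))$ satisfies
  \begin{equation}
   \label{eq-sharp}
   \EE(t)\leq\EE(0)+\int_0^t\big(f(s),w'(s)\big)\ds
  \end{equation}
  and
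  \begin{equation}
   \label{eq-enineq}
   \EE(t)\leq\left(\sqrt{\EE(0)}+\sqrt{\frac t2\int_0^t\|f(s)\|^2\ds}\,\right)^2.
  \end{equation}

  \item[(e)] \textbf{Weak solution of \eqref{eq-wave}}. Suppose in addition that
  \begin{equation}
   \label{eq-Wass}
   \WW(v)=\frac12\|v\|_{\dot H^m}^2
   +\sum_{0\leq k<m}\frac{\lambda_k}{p_k}\int_{\R^n}|\nabla^kv|^{p_k}\dx
  \end{equation}
  with real numbers $m>0$, $\lambda_k\geq0$, $p_k>1$, where
  $\|v\|_{\dot H^m}:=\|\,|\xi|^m\widehat v\,\|$. Then, for every
  $\varphi\in C_0^\infty(\R^+\times\R^n)$,
  \begin{equation}
   \label{eq-weak}
   \int_0^\infty(w',\varphi')\dt
   =\int_0^\infty\langle\nabla\WW(w),\varphi\rangle\dt-\int_0^\infty(f,\varphi)\dt.
  \end{equation}
 \end{itemize}
\end{theorem}

\begin{remark}
 This statement contains \cite[Theorem~2.3]{TT}. There, \eqref{eq-b2} is written on
 intervals $[\tau,\tau+T]$ with a constant $C_{\tau,T}$, for which one can take our
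 $C_{\tau+T}$, and (d) consists of \eqref{eq-enineq} for almost every $t$. Both
 statements leave the choice of $f_\ep$ free, and ours, given in \eqref{eq-feps},
 differs from that of \cite{TT}. If $f\equiv0$ then $f_\ep\equiv0$, so the
 functional of De~Giorgi's conjecture is included.
\end{remark}


\section{A preliminary tool: the delay functions}

For fixed $\ep$, we use the probability measure
\[
 d\mu:=\ep^{-1}e^{-t/\ep}\dt\qquad\text{on }[0,\infty).
\]
Integrals with respect to $\mu$ are always over the whole half-line.

\begin{definition}
 For $\tau\geq0$, the \emph{delay function} $g_\tau$ and the \emph{kernel}
 $\kappa_\tau$ are
 \[
  g_\tau(t):=\int_0^te^{\min\{s,\tau\}/\ep}\ds,\qquad
  \kappa_\tau(t):=\ep^{-1}e^{\tau/\ep}(t-\tau)^+,\qquad t\geq0.
 \]
 The \emph{average} of a measurable function $\phi\geq0$ is
 \[
  \MM\phi\,(\tau):=\int\kappa_\tau\,\phi\dmu
  =\int_0^\infty se^{-s}\,\phi(\tau+\ep s)\ds.
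 \]
\end{definition}

\noindent Note that $\MM1=1$, that $g_\tau(0)=0$ and $g_\tau'(0)=1$, and that
$g_\tau'$ is positive, bounded and Lipschitz.

\begin{lemma}
 \label{lem-g}
 For $\tau\geq0$ and $0\leq a<b$:
 \begin{itemize}
  \item[(i)] $\ep^2g_\tau''\dmu=\chi_{(0,\tau)}\dt$;
  \item[(ii)] $g_\tau'-g_\tau/\ep=1-\kappa_\tau$;
  \item[(iii)] $g_b-g_a=\int_a^b\kappa_\tau\,d\tau$;
  \item[(iv)] $g_\tau\dmu=\psi_\tau\dt$, where $0\leq\psi_\tau\leq1$ and
  $\int_0^\infty|\psi_\tau-\chi_{(0,\tau)}|\dt\leq3\ep$.
 \end{itemize}
\end{lemma}

\begin{proof}
 We have $g_\tau''=\ep^{-1}e^{t/\ep}\chi_{(0,\tau)}$,
 $g_\tau=\ep(g_\tau'-1+\kappa_\tau)$ and $\partial_\tau g_\tau=\kappa_\tau$, which
 give (i), (ii) and (iii). By (ii),
 \[
  \psi_\tau(t)=(1+s)e^{-s}-e^{-t/\ep},\qquad\text{where }s=(t-\tau)^+/\ep.
 \]
 The first term equals $1$ on $(0,\tau)$, while on $(\tau,\infty)$ it is at most $1$
 and has integral $2\ep$. The function $e^{-t/\ep}$ has integral $\ep$. Since
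 $g_\tau\geq0$, (iv) follows.
\end{proof}


\section{Minimizers and first properties}

We approximate the source by
\begin{equation}
 \label{eq-feps}
 f_\ep(t):=
 \begin{cases}
  f(t)&\text{if }t\leq\ep^{-1/4}\text{ and }\|f(t)\|\leq\ep^{-1/4},\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
For admissible $v$ we write $F_\ep(v)=\ep\big(H(v)-S(v)\big)$, where
\[
 L_v:=\frac{\ep^2}{2}\|v''\|^2+\WW(v),\qquad H(v):=\int L_v\dmu,\qquad
 S(v):=\int(f_\ep,v)\dmu.
\]
The function $t\mapsto\WW(v(t))$ is lower semicontinuous, hence measurable, and
$S(v)$ is finite because $f_\ep$ is bounded and has compact support. Thus
$F_\ep(v)\in(-\infty,+\infty]$ is well defined.

\begin{proposition}
 \label{prop-min}
 The functional $F_\ep$ has an admissible minimizer, and every minimizer $w_\ep$
 satisfies
 \begin{equation}
  \label{eq-level}
  H(w_\ep)\leq\WW(w_0)+C\ep^{3/4}.
 \end{equation}
\end{proposition}

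\noindent The proof uses the following form of the growth estimates in
\cite[Section~2]{ST2}. We set $q:=1/(1-\theta)$.

\begin{lemma}
 \label{lem-W}
 If $v,h\in\W$ and $|\delta|\leq1$, then
 \[
  |\WW(v+\delta h)-\WW(v)|\leq C|\delta|\,\big(1+\WW(v)+\|h\|_\W^q\big).
 \]
\end{lemma}

\begin{proof}
 Let $y(\delta):=1+\WW(v+\delta h)+\|h\|_\W^q$. Since $\|h\|_\W\leq y^{1-\theta}$,
 \eqref{eq-diffW} gives $|y'|\leq Cy$. Hence $\log y$ is Lipschitz, and
 $|y(\delta)-y(0)|\leq(e^{C|\delta|}-1)\,y(0)$.
\end{proof}

\noindent Applying the lemma with $\delta\ep$ in place of $\delta$ and with
$h=(t/\ep)w_1$, we obtain
\begin{equation}
 \label{eq-shift}
 \WW(v+\delta tw_1)\leq\WW(v)+C\delta\ep\,\big(1+\WW(v)+(t/\ep)^q\big),
 \qquad t\geq0,\quad\delta\in[0,1].
\end{equation}
Observe that $\int(t/\ep)^q\dmu$ is finite and independent of $\ep$.

\begin{proof}[Proof of Proposition~\ref{prop-min}]
 The function $\ell(t):=w_0+tw_1$ is admissible, and $H(\ell)\leq\WW(w_0)+C\ep$ by
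 \eqref{eq-shift}. Every admissible $v$ has the form
 \begin{equation}
  \label{eq-taylor}
  v(t)=\ell(t)+\int_0^t(t-s)\,v''(s)\ds,
 \end{equation}
 so $\int\|v-\ell\|\dmu\leq\ep^2\int\|v''\|\dmu$ by Fubini's theorem. Therefore
 \begin{equation}
  \label{eq-S}
  |S(v)-S(\ell)|\leq\ep^{7/4}\int\|v''\|\dmu\leq\ep^{3/4}\sqrt{2H(v)}.
 \end{equation}
 If $F_\ep(v)\leq F_\ep(\ell)$, then $H(v)$ is finite and
 $H(v)\leq H(\ell)+\ep^{3/4}\sqrt{2H(v)}$. This gives first $H(v)\leq C$, and then
 the bound \eqref{eq-level} for $v$.

 In particular, there is a minimizing sequence $v_j$ such that $v_j''$ converges
 weakly in $L^2(\mu;L^2)$. The limit is $v''$ for an admissible $v$, defined by
 \eqref{eq-taylor}, and $v_j(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. Weak
 lower semicontinuity and Fatou's lemma give $H(v)\leq\liminf H(v_j)$. By
 \eqref{eq-S}, $S(v)-S(\ell)$ is a bounded linear functional of $v''$, so
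 $S(v_j)\to S(v)$. Hence $v$ is a minimizer.
\end{proof}


\section{The approximate energy}

Let $w_\ep$ be a minimizer. Its approximate energy \eqref{eq-Eintro} and the energy
of the data are
\[
 \EE_\ep=\frac12\|w_\ep'\|^2+\MM\big(\WW(w_\ep)\big),\qquad
 E_0:=\frac12\|w_1\|^2+\WW(w_0).
\]
We do not assume that $\EE_\ep$ is finite; this is part of the next statement.

\begin{proposition}[Approximate energy estimate]
 \label{prop-energy}
 For every $\tau\geq0$,
 \begin{equation}
  \label{eq-key}
  \EE_\ep(\tau)\leq E_0+\int_0^\tau(f_\ep,w_\ep')\dt+C\ep^{1/4}.
 \end{equation}
 Moreover, for every $T>0$,
 \begin{equation}
  \label{eq-bound}
  \EE_\ep(\tau)\leq C_T,\qquad\forall\tau\in[0,T].
 \end{equation}
\end{proposition}

\noindent We first prove \eqref{eq-key} with $\psi_\tau$ in place of
$\chi_{(0,\tau)}$. This is the main step of the paper.

\begin{lemma}[Slowing down]
 \label{lem-slow}
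 For every $\tau\geq0$,
 \begin{equation}
  \label{eq-slow}
  \EE_\ep(\tau)\leq E_0+\int_0^\infty\psi_\tau\,(f_\ep,w_\ep')\dt+C\ep^{3/4}.
 \end{equation}
\end{lemma}

\begin{proof}
 Fix $\ep$ and $\tau$, and write $w$, $g$, $\kappa$ for $w_\ep$, $g_\tau$,
 $\kappa_\tau$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\delta\downarrow0$
 and, unlike $C$, may depend on $\ep$, $\tau$ and $w$. For $\delta\in(0,1)$ define
 $v=v_\delta$ by
 \[
  v\big(\sigma(t)\big):=w(t)+\delta tw_1,\qquad\text{where}\quad
  \sigma(t):=t+\delta g(t).
 \]
 The map $\sigma$ is a bijection of $[0,\infty)$, and $\sigma'\geq1$ is bounded and
 Lipschitz. Hence $v\in H^2_\loc([0,\infty);L^2)$, and differentiating twice gives
 \begin{equation}
  \label{eq-chain}
  \sigma'\,v'(\sigma)=w'+\delta w_1,\qquad
  (\sigma')^2\,v''(\sigma)=w''-\delta g''\,v'(\sigma).
 \end{equation}
 Since $\sigma(0)=0$ and $\sigma'(0)=1+\delta$, the function $v$ is admissible. We
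 estimate $e^{-\delta}H(v)$ from above and from below.

 \smallskip
 \emph{Upper bound.} The function $g''$ is bounded and vanishes outside $[0,\tau]$,
 and on this interval $v'(\sigma)=w'+O(\delta)$ uniformly. As $\sigma'\geq1$, the
 second identity in \eqref{eq-chain} gives
 \[
  \frac12\|v''(\sigma)\|^2\leq\frac12\|w''\|^2-\delta g''\,(w',w'')
  +O(\delta^2)\,\big(1+\|w''\|\big).
 \]
 We multiply by $\ep^2$ and add \eqref{eq-shift}, written at the point $w(t)$. Since
 $H(w)\leq C$, we find that almost everywhere
 \begin{equation}
  \label{eq-L}
  L_v(\sigma)\leq L_w-\delta\ep^2g''\,(w',w'')+\delta r_\delta,\qquad
  \text{with}\quad r_\delta\geq0,\quad\int r_\delta\dmu\leq C\ep+O(\delta).
 \end{equation}
 The substitution $t\mapsto\sigma(t)$ multiplies $d\mu$ by
 \[
  (1+\delta g')\,e^{-\delta g/\ep}\leq e^{\delta(g'-g/\ep)}=e^{\delta}e^{-\delta\kappa},
 \]
 by Lemma~\ref{lem-g}(ii). As $L_v\geq0$, it follows that
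 $e^{-\delta}H(v)\leq\int e^{-\delta\kappa}L_v(\sigma)\dmu$. We now insert
 \eqref{eq-L}. The factor $e^{-\delta\kappa}$ is at most $1$, and equals $1$ on
 $[0,\tau]$. By Lemma~\ref{lem-g}(i), the term containing $g''$ therefore
 contributes exactly $-\delta\int_0^\tau(w',w'')\dt$. Thus
 \begin{equation}
  \label{eq-upper}
  e^{-\delta}H(v)\leq\int e^{-\delta\kappa}L_w\dmu
  -\frac\delta2\big(\|w'(\tau)\|^2-\|w_1\|^2\big)+C\ep\delta+O(\delta^2).
 \end{equation}

 \smallskip
 \emph{Lower bound.} On bounded intervals
 $\sigma^{-1}(t)=t-\delta g(t)+O(\delta^2)$. Since $w\in C^1([0,\infty);L^2)$, we
 have $v=w-\delta gw'+\delta tw_1+o(\delta)$ in $L^2$, uniformly on the support of
 $f_\ep$. Let $P$ denote the integral in \eqref{eq-slow}, so that
 $P=\int g\,(f_\ep,w')\dmu$. Since $\int t\dmu=\ep$,
 \[
  S(v)-S(w)=-\delta P+\delta\int t\,(f_\ep,w_1)\dmu+o(\delta)
  \geq-\delta\big(P+C\ep^{3/4}\big)+o(\delta).
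 \]
 By minimality $H(v)\geq H(w)+S(v)-S(w)$, and hence
 \begin{equation}
  \label{eq-lower}
  e^{-\delta}H(v)\geq\int L_w\dmu-\delta\big(H(w)+P+C\ep^{3/4}\big)+o(\delta).
 \end{equation}

 \smallskip
 \emph{Conclusion.} Comparing \eqref{eq-upper} with \eqref{eq-lower} and dividing by
 $\delta$, we get
 \[
  \frac12\|w'(\tau)\|^2+\int\frac{1-e^{-\delta\kappa}}{\delta}\,L_w\dmu
  \leq\frac12\|w_1\|^2+H(w)+P+C\ep^{3/4}+o(1).
 \]
 The integrand is nonnegative and tends to $\kappa L_w\geq\kappa\,\WW(w)$ as
 $\delta\downarrow0$. Fatou's lemma and \eqref{eq-level} give \eqref{eq-slow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-energy}]
 Let $N(T):=\max_{[0,T]}\|w_\ep'\|$, which is finite by continuity, and let
 $N_*:=N(\ep^{-1/4})$. By \eqref{eq-feps}, \eqref{eq-slow} and
 $0\leq\psi_\tau\leq1$,
 \[
  \tfrac12N_*^2\leq C+\ep^{-1/2}N_*,\qquad\text{so that}\qquad N_*\leq C\ep^{-1/2}.
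 \]
 Hence $|(f_\ep,w_\ep')|\leq C\ep^{-3/4}$ on the whole half-line. By
 Lemma~\ref{lem-g}(iv), replacing $\psi_\tau$ with $\chi_{(0,\tau)}$ in
 \eqref{eq-slow} costs at most $3\ep\cdot C\ep^{-3/4}$. This proves \eqref{eq-key}.

 In turn, \eqref{eq-key} gives
 \[
  \tfrac12N(T)^2\leq\sup_{[0,T]}\EE_\ep\leq C+N(T)\int_0^T\|f\|\dt.
 \]
 Thus $N(T)\leq C_T$, and \eqref{eq-bound} follows.
\end{proof}

\begin{remark}
 Formally, and up to a change of time scale, Lemma~\ref{lem-slow} amounts to
 inserting $g_\tau$ in the stationarity identity of \cite[Proposition~4.4]{TT} and
 discarding nonnegative terms. That identity does not allow unbounded functions such
 as $g_\tau$. The obstruction is that for $\delta<0$ the factor $e^{-\delta\kappa}$
 grows exponentially, so $H(v_\delta)$ is not known to be finite. The energy
 inequality requires only $\delta>0$.
\end{remark}


\section{Proof of Theorem \ref{result}: parts (a) and (b)}

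\begin{proof}[Proof of Theorem~\ref{result}: part (a)]
 The functions \eqref{eq-feps} tend to $f$ in $L^2_\loc([0,\infty);L^2)$ by
 dominated convergence. Minimizers exist by Proposition~\ref{prop-min}.
\end{proof}

\noindent For \eqref{eq-b3}, and later for part (e), we need the ordinary first
variation.

\begin{lemma}[Euler--Lagrange equation]
 \label{lem-EL}
 Let $\eta\in H^2_\loc([0,\infty);L^2)$ satisfy $\eta(0)=\eta'(0)=0$. Suppose that
 $\eta''$ has compact support, that $\eta$ takes values in $\W$, and that
 $\|\eta(t)\|_\W/(1+t)$ is bounded. Then
 \begin{equation}
  \label{eq-EL}
  \ep^2\int(w_\ep'',\eta'')\dmu=\int\langle f_\ep-\nabla\WW(w_\ep),\eta\rangle\dmu.
 \end{equation}
\end{lemma}

\begin{proof}
 The functions $w_\ep+\delta\eta$ are admissible, so it is enough to differentiate
 $F_\ep(w_\ep+\delta\eta)$ at $\delta=0$. This can be done under the integral sign:
 by Lemma~\ref{lem-W}, the difference quotients of $\WW$ are dominated by
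 $C(1+\WW(w_\ep)+\|\eta\|_\W^q)\in L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (b)]
 We may assume that $T\geq1$. Estimate \eqref{eq-b1} follows from \eqref{eq-bound}
 and $w_\ep(0)=w_0$.

 Next, by \eqref{eq-bound} and Fubini's theorem,
 \[
  TC_T\geq\int_0^T\MM\big(\WW(w_\ep)\big)\,d\tau
  =\int_0^\infty se^{-s}\int_{\ep s}^{T+\ep s}\WW(w_\ep)\dt\ds
  \geq\int_0^1se^{-s}\ds\int_\ep^T\WW(w_\ep)\dt.
 \]
 Since also $\int_0^\ep\WW(w_\ep)\dt\leq e\,\ep H(w_\ep)\leq C$, we obtain
 \eqref{eq-b2}.

 Finally, let $0\leq a<b\leq T$ and $\|h\|_\W\leq1$, and choose
 $\eta=(g_b-g_a)h$ in \eqref{eq-EL}. By \eqref{eq-diffW},
 $|\langle f_\ep-\nabla\WW(w_\ep),h\rangle|\leq C(1+\WW(w_\ep)+\|f_\ep\|)$. Hence
 Lemma~\ref{lem-g}(i) and (iii) give
 \[
  \big(w_\ep'(b)-w_\ep'(a),h\big)
  \leq C\int_a^b\big(1+\EE_\ep+\MM\|f_\ep\|\big)\,d\tau.
 \]
 We take the supremum over $h$, use \eqref{eq-bound}, divide by $b-a$ and let
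 $b\downarrow a$. This yields $\|w_\ep''\|_{\W'}\leq C_T+C\,\MM\|f_\ep\|$ almost
 everywhere in $(0,T)$. By Jensen's inequality and \eqref{eq-feps},
 \[
  \int_0^T\big(\MM\|f_\ep\|\big)^2\,d\tau
  \leq\int_0^\infty se^{-s}\int_0^{T+\ep s}\|f_\ep\|^2\dt\ds
  \leq\int_0^T\|f\|^2\dt+2\sqrt\ep,
 \]
 and \eqref{eq-b3} is proved.
\end{proof}


\section{Proof of Theorem \ref{result}: parts (c), (d) and (e)}

A subsequence of $(\ep_i)$ is chosen in part (c), and all later limits in $\ep$ are
taken along it.

\begin{proof}[Proof of Theorem~\ref{result}: part (c)]
 By \eqref{eq-b3}, Remark~\ref{rem-dual} and a diagonal argument, along a
 subsequence $w_\ep''$ converges weakly$^*$ to some $z$ in $L^2(0,T;\W')$, for every
 $T$. Testing with $\chi_{(0,t)}h$, we find
 \[
  \big(w_\ep'(t),h\big)\to(w_1,h)+\int_0^t\langle z,h\rangle\ds,
  \qquad\forall t\geq0,\quad\forall h\in\W.
 \]
 Since $\W$ is dense in $L^2$, \eqref{eq-b1} shows that $w_\ep'(t)$ has a weak limit
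 $u(t)$ in $L^2$ for every $t$, and that $u$ is locally bounded in $L^2$. By the
 formula above, $u(0)=w_1$, $u'=z$, and $u$ is continuous in $\W'$, hence weakly
 continuous in $L^2$. Set $w(t):=w_0+\int_0^tu\ds$. Then \eqref{eq-ic} and
 \eqref{eq-reg} hold. By \eqref{eq-b1} and dominated convergence,
 \begin{equation}
  \label{eq-pointwise}
  w_\ep(t)\rightharpoonup w(t),\qquad w_\ep'(t)\rightharpoonup w'(t)
  \qquad\text{in }L^2,\quad\forall t\geq0,
 \end{equation}
 and $w_\ep\rightharpoonup w$ in $H^1(0,T;L^2)$ for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (d)]
 Fix $t\geq0$. For each $s\geq0$ we have $\|w_\ep(t+\ep s)-w_\ep(t)\|\to0$ by
 \eqref{eq-b1}, so $w_\ep(t+\ep s)\rightharpoonup w(t)$. By \eqref{eq-pointwise},
 weak lower semicontinuity and Fatou's lemma in \eqref{eq-Eintro},
 \[
  \EE(t)\leq\liminf_{\ep\downarrow0}\EE_\ep(t).
 \]
 In $L^2(0,t;L^2)$ we have $f_\ep\to f$ strongly and $w_\ep'\rightharpoonup w'$
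 weakly. Since $E_0=\EE(0)$, \eqref{eq-key} gives \eqref{eq-sharp}.

 Now let $a>0$ and $y(t):=a+\EE(0)+\int_0^t\|f\|\,\|w'\|\ds$. By \eqref{eq-sharp},
 $\EE\leq y$. Hence $y'\leq\|f\|\sqrt{2y}$, that is, $(\sqrt y\,)'\leq\|f\|/\sqrt2$.
 Integrating and letting $a\downarrow0$, we find
 \[
  \sqrt{\EE(t)}\leq\sqrt{\EE(0)}+\frac1{\sqrt2}\int_0^t\|f\|\ds,
 \]
 and \eqref{eq-enineq} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (e)]
 Let $\varphi$ be supported in $Q:=(0,T)\times B$, where $B$ is a ball. Choosing
 $\eta=\ep e^{t/\ep}\varphi$ in \eqref{eq-EL} and integrating by parts, we obtain
 \begin{equation}
  \label{eq-ELweak}
  \int_0^\infty\big(w_\ep',\varphi'+2\ep\varphi''+\ep^2\varphi'''\big)\dt
  =\int_0^\infty\langle\nabla\WW(w_\ep),\varphi\rangle\dt
  -\int_0^\infty(f_\ep,\varphi)\dt.
 \end{equation}
 By \eqref{eq-Wass}, for $v\in\W$,
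 \[
  \langle\nabla\WW(v),\varphi\rangle=\big(v,(-\Delta)^m\varphi\big)
  +\sum_{0\leq k<m}\lambda_k\int_{\R^n}|\nabla^kv|^{p_k-2}\,\nabla^kv\cdot\nabla^k\varphi\dx.
 \]
 The source term and the terms that are linear in $w_\ep$ pass to the limit by
 parts (a) and (c). It remains to treat the terms of the sum with $\lambda_k>0$.

 We use the classical Fourier proof of local compactness. The differences
 $d_\ep:=w_\ep-w$ are bounded in $L^2(0,T;H^m)$, by parts (b) and (d). Let $\Pi_R$
 be the projection onto the spatial frequencies $|\xi|\leq R$. Then
 \[
  \|\nabla^k(d_\ep-\Pi_Rd_\ep)\|_{L^2(Q)}\leq C_TR^{k-m}.
 \]
 The operator $\nabla^k\Pi_R$ is the convolution with an $L^2$ kernel. Hence, for
 fixed $R$, \eqref{eq-pointwise} and \eqref{eq-b1} show that
 $\nabla^k\Pi_Rd_\ep\to0$ pointwise and boundedly on $Q$. Letting first
 $\ep\downarrow0$ and then $R\to\infty$, we conclude that
 $\nabla^kw_\ep\to\nabla^kw$ in $L^2(Q)$.

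 Therefore $|\nabla^kw_\ep|^{p_k-2}\nabla^kw_\ep\to|\nabla^kw|^{p_k-2}\nabla^kw$ in
 measure on $Q$. These functions are bounded in $L^{p_k/(p_k-1)}(Q)$ by
 \eqref{eq-b2}, so they converge in $L^1(Q)$ by Vitali's theorem. Thus
 \eqref{eq-ELweak} yields \eqref{eq-weak}.
\end{proof}


\section{Examples}
\label{sec-examples}

The proof of Theorem~\ref{result} is complete. We close with two examples from the
list in \cite[Section~8]{TT}, and with a third one that explains
Remark~\ref{rem-dual}.

\bigskip
\noindent\textbf{1. Defocusing NLW equation.} For $p>1$ and
$\WW(v)=\int_{\R^n}\big(\frac12|\nabla v|^2+\frac1p|v|^p\big)\dx$, one has
$\W=H^1\cap L^p$ and all parts of the theorem apply. The limit is a weak solution of
$w''=\Delta w-|w|^{p-2}w+f$ that satisfies \eqref{eq-sharp} at every time.

\bigskip
\noindent\textbf{2. Kirchhoff equation.} The functional
$\WW(v)=\frac14\|\nabla v\|^4$ satisfies Assumption~\ref{ass-W} with $\W=H^1$ and
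$\theta=3/4$, but it is not of the form \eqref{eq-Wass}. Parts (a)--(d) apply. As in
\cite{TT}, we do not claim that the limit solves the equation.

\bigskip
\noindent\textbf{3. A nonreflexive energy space.} Let $(e_j)_{j\geq1}$ be the
Hermite basis of $L^2$, let $a_j:=4^{-j}$, and set
\[
 \WW(v):=\sum_j\sqrt{a_j^2+(v,e_j)^2}.
\]
In these coordinates $\W=\ell^1$, $\W'=\ell^\infty$ and
$\|\nabla\WW\|_{\W'}\leq1$. The Schwartz space embeds continuously and densely in
$\W$, and Assumption~\ref{ass-W} holds. Take $f=0$, $w_1=0$ and $w_0=\sum_ja_je_j$.
By Lemma~\ref{lem-EL}, \eqref{eq-ELweak} holds for $\varphi=\zeta(t)e_j$ with
$\zeta\in C_0^\infty(\R^+)$, and \eqref{eq-pointwise} allows us to pass to the
limit. We find $(w(t),e_j)=a_j\,y(2^jt)$, where $y$ is the nonconstant periodic
solution of
\[
 y''=-y/\sqrt{1+y^2},\qquad y(0)=1,\quad y'(0)=0.
\]
If $w''$ were locally Bochner integrable, then $w''(t)=\big(y''(2^jt)\big)_j$ would
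be, for almost every $t$, a limit in $\ell^\infty$ of difference quotients of $w'$.
These belong to $\ell^2$, so $y''(2^jt)\to0$ as $j\to\infty$. Dominated convergence
would give $\int_0^1|y''(2^jt)|\dt\to0$, whereas this integral tends to the positive
mean value of $|y''|$. Hence, under Assumption~\ref{ass-W} alone, the measurability
of $w''$ in \eqref{eq-reg} has to be understood in the weak$^*$ sense.


\end{document}
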